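\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Wb}{\overline{\mathscr{W}}}
\newcommand{\Ring}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Admissibility with noncommuting parameters]{Admissibility with
noncommuting parameters for the type $\boldsymbol{B}$ braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The admissibility conditions for the cyclotomic Birman-Murakami-Wenzl (or BMW)
algebras are two strand conditions on a list of scalars. We replace them by
conditions on a projection operator. These are necessary and sufficient for
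induction from two strands, in the style of Hecke algebras, to survive the
failure of the quadratic relation. As a consequence, the loop parameters of the
affine BMW algebra generate a free algebra when they are not declared to be
scalars, and we classify the resulting simple modules with one cup. We also
obtain Krammer type representations of the complex braid groups $B(p,p,n)$,
$p\geq4$, which depend on arbitrarily many parameters.
\end{abstract}
\maketitle

\section{Introduction}

The BMW algebras of Birman and Wenzl \cite{BW89} and Murakami \cite{M87} are
quotients of the group algebras of the type $A$ braid groups. Their simplest
modules, after those of the Hecke algebra, are spanned by tangles with a single
cup. Zinno \cite{Z01} found among these the representation whose faithfulness
was proved by Bigelow \cite{B01} and Krammer \cite{K02}. H\"aring-Oldenburg
\cite{HO01} defined analogous quotients for the type $B$ braid groups. In these
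the additional generator $Y$ satisfies a polynomial relation of degree $k$, and
there are relations $e_1Y^le_1=A_le_1$ with scalars $A_l$.

Wilcox and Yu \cite{WY} determined which scalars are admissible by constructing
a module of rank $k$ on two strands. Their conditions also suffice on any number
of strands; see Wilcox and Yu \cite{WY2}, Goodman and Hauschild Mosley
\cite{GHM}, and Rui and Xu \cite{RX}. The theory with scalar parameters is now
highly developed, and Gao, Rui and Song \cite{GRS} have recently described the
graded decomposition numbers.

Here we show that, for modules with one cup, the passage from two strands to $n$
strands needs neither scalar parameters nor a cubic relation. Let $G_n$ be the
type $B$ braid group and let $M$ be a module for $G_2\times G_{n-2}$. If the
quadratic Hecke relation holds on $M$, then parabolic induction gives a
$G_n$-module made of $\binom n2$ copies of $M$. We determine all $G_n$-modules of
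this shape in which the quadratic relation for the first braid generator holds
only modulo $M$. They correspond bijectively to certain projections of $M$, which
we call admissible (Definition \ref{defn:adm} and Theorem \ref{thm:class}). The
action is given by explicit formulas.

We give two applications. First, suppose the scalar relations are omitted from
the affine BMW algebra. The elements $e_1Y^le_1$ commute in the tangle algebra of
the solid torus \cite{GH}. We show that, for every $n$, those with $l\geq1$
generate a free algebra in the algebra defined by the remaining relations. We
also classify the simple modules with one cup (Theorem \ref{thm:bmw}). Second,
let $Y$ have finite order $p$. We obtain irreducible representations of the
corresponding quotient of $G_n$, of dimension at most $dn(n-1)$, whose number of
parameters grows like $d^2$ when $p\geq4$ (Theorem \ref{thm:fam}). This quotient
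contains the complex braid group $B(p,p,n)$ with index $p$. By contrast, the
Krammer representations of $B(p,p,n)$ constructed by Marin \cite{Ma} depend on a
bounded number of parameters.

Our formulas are a Hecke action corrected by terms of small image. That shape is
familiar from Krammer \cite{K02} and Paris \cite{P02}, where the corrections have
rank one. Operator coefficients also occur in the construction of Long and Moody
\cite{L94}. The feature we need, in addition, is that a polynomial relation on
$Y$ is inherited from $M$ (Theorem \ref{thm:poly}). We do not decide whether any
of our representations is faithful on $B(p,p,n)$, so we do not settle the
linearity of these groups. Nor do we treat modules with more than one cup.

The paper is organised as follows. Section 2 contains the definitions. In Section
3 we construct the module attached to an admissible projection, and in Section 4
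we show that admissibility is necessary. Sections 5 and 6 contain the two
applications.

\section{The type $B$ braid groups}

Let $R$ be a commutative ring containing a unit $q$, and put $\delta=q-q^{-1}$.
Modules for groups are always $R$-linear.

\begin{defn}
The group $G_n$ is generated by $Y,X_1,\ldots,X_{n-1}$, subject to the relations
\begin{align*}
X_kX_l&=X_lX_k\quad\text{for }|k-l|\geq2, &
X_kX_{k+1}X_k&=X_{k+1}X_kX_{k+1},\\
YX_k&=X_kY\quad\text{for }k\geq2, & YX_1YX_1&=X_1YX_1Y.
\end{align*}
We call the first line the \emph{type $A$ relations}. We write
\[
\rho=YX_1X_2\cdots X_{n-1},\qquad \Delta_k=X_k^2-\delta X_k-1.
\]
\end{defn}

The following presentation is well known (cf.\ Kent and Peifer \cite{KP}).

\begin{lemma}\label{lem:pres}
The group $G_n$ is generated by $\rho,X_1,\ldots,X_{n-1}$, subject to the type
$A$ relations and
\begin{equation}\label{eq:rot}
\rho X_k=X_{k+1}\rho\quad\text{for }1\leq k\leq n-2,\qquad
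\rho^2X_{n-1}=X_1\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the type $A$ relations, $w=X_1\cdots X_{n-1}$ satisfies \eqref{eq:rot} in
place of $\rho$. So the first relations in \eqref{eq:rot} say that
$Y=\rho w^{-1}$ commutes with $X_2,\ldots,X_{n-1}$. Given these, we have
$\rho^2=YX_1YX_1^{-1}w^2$, and the last relation says that $YX_1Y$ commutes with
$X_1$.
\end{proof}

Unless otherwise stated, let $n\geq3$ and $m=n-2$. Put
\[
X=X_1,\qquad C=YXYX,\qquad Z=X_2X_1YX_1X_2,\qquad T_r=X_{r+2}\quad(1\leq r<m).
\]
It is standard that $Z,T_1,\ldots,T_{m-1}$ satisfy the relations of $G_m$ and
commute with $X$ and $Y$. This gives a homomorphism from $\Pi=G_2\times G_m$ to
$G_n$, and we use the same letters for the generators of $\Pi$. Put
\[
\gamma_r=T_1T_2\cdots T_{r-1}\quad(1\leq r\leq m),\qquad \pi=Z\gamma_m ,
\]
where empty products are $1$. Thus $\pi T_r=T_{r+1}\pi$ for $r\leq m-2$, and
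\begin{equation}\label{eq:rhopi}
\rho=X_1^{-1}X_2^{-1}\pi .
\end{equation}
For $1\leq i<j\leq n$, let
\[
d_{ij}=(X_1\cdots X_{i-1})^{-1}(X_2\cdots X_{j-1})^{-1}.
\]

\begin{defn}\label{defn:ext}
An \emph{extension} of a $\Pi$-module $M$ is a $G_n$-module $V$, containing $M$
as a $\Pi$-submodule, such that
\[
V=\bigoplus_{i<j}d_{ij}M\qquad\text{and}\qquad\Delta_1V\subseteq M.
\]
Two extensions are \emph{equivalent} if there is an isomorphism between them
which is the identity on $M$.
\end{defn}

\begin{defn}\label{defn:adm}
Let $M$ be a $\Pi$-module. An idempotent $P\in\End_R(M)$, with image $E$, is an
\emph{admissible projection} if the following hold.
\begin{enumerate}
\item[(a)] We have $T_r^2=\delta T_r+1$ on $M$ for all $r$, and
$(X^2-\delta X-1)M\subseteq E$. Moreover $E$ is stable under $X$ and all $T_r$.
\item[(b)] $P$ commutes with $CZ$, with $T_r$ for $r\geq2$, and, if $m\geq2$, with
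$T_1ZT_1$.
\item[(c)] $PY=ZP$.
\end{enumerate}
\end{defn}

\noindent\textbf{Remark:} Suppose that each $T_r$ acts as $q$ and $Z$ acts as a
scalar $z$. Then the conditions do not involve $n$. They say that $E$ is
$X$-stable, that the Hecke relation holds on $M/E$, that $PC=CP$, and that
$PY=zP$.

\section{Construction of $V(M,P)$}

Throughout, the pair of subscripts on an element $u_{ij}$ is unordered, so
$u_{ji}$ means $u_{ij}$. For $h\notin\{i,j\}$, the \emph{rank of $h$ relative to
$\{i,j\}$} is its position in the increasing list of
$\{1,\ldots,n\}\setminus\{i,j\}$. We first record the part of the action which is
forced by the braid relations.

\begin{lemma}\label{lem:forced}
Let $u\mapsto\bar u$ be a $\Pi$-homomorphism from $M$ to a $G_n$-module, and put
$u_{ij}=d_{ij}\bar u$. Then
\begin{align}
X_ku_{ij}&=(T_su)_{ij} &&\text{if }k,k+1\notin\{i,j\},\label{eq:A}\\
X_ku_{k,k+1}&=(Xu)_{k,k+1},\label{eq:B}\\
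X_ku_{k+1,h}&=u_{kh} &&\text{if }h\notin\{k,k+1\},\label{eq:C}\\
\rho u_{ij}&=(\pi u)_{i+1,j+1} &&\text{if }i<j<n,\label{eq:R1}\\
\rho u_{in}&=(YXu)_{1,i+1},\label{eq:R2}
\end{align}
where $s$ is the rank of $k$ relative to $\{i,j\}$.
\end{lemma}

\begin{proof}
The element $d_{ij}^{-1}$ is the positive permutation braid which moves $i,j$ to
$1,2$ and keeps the other strands in order. A crossing between two neighbouring
strands, both in $\{i,j\}$ or both outside it, slides through this braid. This
gives \eqref{eq:A} and \eqref{eq:B}, while \eqref{eq:C} is immediate from the
definition of $d_{ij}$.

If $j<n$, conjugation by $\rho$ raises each index in the word $d_{ij}$ by one. So
\eqref{eq:rhopi} gives $\rho d_{ij}=d_{i+1,j+1}\pi$, which is \eqref{eq:R1}.
Finally \eqref{eq:B} and \eqref{eq:C} give
$X_1\cdots X_{n-1}u_{in}=(Xu)_{1,i+1}$, and $Y$ commutes with $d_{1,i+1}$. This
proves \eqref{eq:R2}.
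\end{proof}

Now let $P$ be an admissible projection of $M$, with image $E$. For
$1\leq r,s\leq m$ put $P_{rs}=\gamma_r^{-1}P\gamma_s$. Each $P_{rs}$ has image $E$,
and $P_{rr}$ is idempotent. For $h\notin\{k,k+1\}$ define
\begin{equation}\label{eq:F}
F_{kh}=\begin{cases}-\delta P_{h,k-1}&\text{if }h<k,\\
-\delta P_{h-2,k}X&\text{if }h>k+1.\end{cases}
\end{equation}
In both cases the operator which occurs is $P_{rs}$, where $r$ is the rank of $h$
relative to $\{k,k+1\}$ and $s$ is the rank of $k+1$ relative to $\{k,h\}$. With
this meaning of $r$ and $s$, the definition of $\gamma_r$ gives
\begin{align}
F_{kh}&=T_rF_{k,h+1} &&\text{if }h,h+1\notin\{k,k+1\},\label{eq:F1}\\
F_{k+1,h}&=F_{kh}T_s &&\text{if }h\notin\{k,k+1,k+2\}.\label{eq:F2}
\end{align}

Let $V(M,P)$ be the direct sum of copies $M_{ij}=\{u_{ij}\mid u\in M\}$ of $M$,
for $1\leq i<j\leq n$. Define operators $X_k$ and $\rho$ on it by
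\eqref{eq:A}--\eqref{eq:R2} and
\begin{equation}\label{eq:D}
X_ku_{kh}=u_{k+1,h}+\delta u_{kh}+(F_{kh}u)_{k,k+1}
\qquad\text{if }h\notin\{k,k+1\}.
\end{equation}
In the presence of \eqref{eq:C}, this is equivalent to
\begin{equation}\label{eq:D'}
\Delta_ku_{k+1,h}=(F_{kh}u)_{k,k+1}.
\end{equation}
Clearly $\rho$ is invertible. So is $X_k$, because it acts as $X$ on $M_{k,k+1}$
and satisfies the Hecke relation on the quotient by $M_{k,k+1}$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(i)] Suppose that $s\notin\{a,a+1\}$ and $r\notin\{b,b+1\}$, and that the
increasing bijection from $\{1,\ldots,m\}\setminus\{s\}$ to
$\{1,\ldots,m\}\setminus\{r\}$ sends $a$ to $b$. Then $P_{rs}T_a=T_bP_{rs}$.
\item[(ii)] If $r,s<m$, then $\pi P_{rs}=P_{r+1,s+1}\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c$ be the position of $a$ in the first set, and so of $b$ in the second.
Then $\gamma_sT_a=T_{c+1}\gamma_s$ and $\gamma_rT_b=T_{c+1}\gamma_r$, and $P$
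commutes with $T_{c+1}$.

(ii) We have $T_1\pi\gamma_s=\gamma_{s+1}\pi$ for $s<m$, and $P$ commutes with
$T_1\pi=(T_1ZT_1)T_2\cdots T_{m-1}$. Hence
$\pi P_{rs}=\gamma_{r+1}^{-1}T_1\pi P\gamma_s=P_{r+1,s+1}\pi$.
\end{proof}

\begin{lemma}\label{lem:comm}
If $l\geq k+2$, then $X_kX_l=X_lX_k$ on $V(M,P)$.
\end{lemma}

\begin{proof}
We evaluate on $u_{ij}$. Suppose first that $l,l+1\notin\{i,j\}$. If $X_k$ acts by
\eqref{eq:A}, \eqref{eq:B} or \eqref{eq:C}, the assertion is clear. Otherwise
$\{i,j\}=\{k,h\}$ with $h\neq k+1$. Then $X_l$ acts by the same $T_a$ on $M_{kh}$
and $M_{k+1,h}$, and by some $T_b$ on $M_{k,k+1}$. Lemma \ref{lem:P}(i) gives
$F_{kh}T_a=T_bF_{kh}$, as required. The case $k,k+1\notin\{i,j\}$ is the same.

Four pairs remain. On $u_{k+1,l+1}$ both products give $u_{kl}$. By \eqref{eq:F1},
they both give $X_ku_{kl}$ on $u_{k,l+1}$, and $X_lu_{kl}$ on $u_{k+1,l}$. Finally
\eqref{eq:F1} and the Hecke relation give $T_rF_{kh}=F_{k,h+1}+\delta F_{kh}$. So
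both products send $u_{kl}$ to
\begin{multline*}
u_{k+1,l+1}+\delta u_{k+1,l}+\delta u_{k,l+1}+\delta^2u_{kl}\\
+(T_{l-2}F_{kl}u)_{k,k+1}+(T_kF_{lk}u)_{l,l+1}.
\end{multline*}
This completes the proof.
\end{proof}

\begin{lemma}\label{lem:braid}
We have $X_kX_{k+1}X_k=X_{k+1}X_kX_{k+1}$ on $V(M,P)$.
\end{lemma}

\begin{proof}
Write $a=X_k$, $b=X_{k+1}$, $\varphi=F_{k,k+2}$ and $\psi=F_{k+1,k}$. In
subscripts of vectors we abbreviate $k,k+1,k+2$ to $1,2,3$. On $u_{ij}$ with
neither index among these three, the assertion is a braid relation among the
$T_r$.

Suppose both indices are among them. We have
\begin{align*}
au_{12}&=(Xu)_{12}, & au_{23}&=u_{13}, &
au_{13}&=u_{23}+\delta u_{13}+(\varphi u)_{12},\\
bu_{23}&=(Xu)_{23}, & bu_{13}&=u_{12}, &
bu_{12}&=u_{13}+\delta u_{12}+(\psi u)_{23}.
\end{align*}
Put $\Theta=aba-bab$ and $\chi=\varphi+\delta X$. Using no property of $\varphi$ or
$\psi$, we find that $\Theta u_{23}=0$ and
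\begin{align}
\Theta u_{13}&=(\chi\varphi u)_{12}+((\psi+\delta)\varphi u)_{13}
+((\varphi-\psi X)u)_{23},\label{eq:th1}\\
\Theta u_{12}&=((\chi X-\delta\chi-\psi-\delta)u)_{12}
+((\psi X-\varphi)u)_{13}-(\psi\chi u)_{23}.\label{eq:th2}
\end{align}
Now $Q=P_{kk}$ is a projection onto $E$, and $\psi=-\delta Q$, $\varphi=-\delta QX$
and $\chi=\delta(1-Q)X$. So all the terms vanish, because
\[
(1-Q)Q=(1-Q)XQ=(1-Q)(X^2-\delta X-1)=0 .
\]

Suppose finally that one index, $h$, lies outside $\{k,k+1,k+2\}$. Write $u_c$ for
$u_{ch}$, and put $F=F_{kh}$ and $T=T_s$, with $s$ as in \eqref{eq:F2}. Then
\begin{align*}
au_1&=u_2+\delta u_1+(Fu)_{12}, & au_2&=u_1, & au_3&=(Tu)_3,\\
bu_2&=u_3+\delta u_2+(FTu)_{23}, & bu_3&=u_2, & bu_1&=(Tu)_1.
\end{align*}
Both $aba$ and $bab$ send $u_3$ to $(Tu)_1$, and $u_2$ to
$(Tu)_2+\delta(Tu)_1+(FTu)_{12}$. Also
\begin{equation}\label{eq:ba}
\begin{split}
bau_1={}&u_3+\delta u_2+\delta(Tu)_1\\
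&+\delta(Fu)_{12}+(Fu)_{13}+((FT+\psi F)u)_{23}.
\end{split}
\end{equation}
Since $FM\subseteq E$, we have $\psi F=-\delta F$ and $\varphi F=-\delta XF$. So the
last term is $(FT^{-1}u)_{23}$, and applying $a$ gives
\begin{align*}
abau_1={}&(Tu)_3+\delta(Tu)_2+\delta(T^2u)_1\\
&+\delta(FTu)_{12}+(FTu)_{13}+(Fu)_{23}.
\end{align*}
This is \eqref{eq:ba} with $Tu$ in place of $u$, so it equals $babu_1$.
\end{proof}

\begin{thm}\label{thm:V}
Let $P$ be an admissible projection of $M$. Then \eqref{eq:A}--\eqref{eq:R2} and
\eqref{eq:D} define an action of $G_n$ on $V(M,P)$, which makes it an extension of
$M=M_{12}$. If $\delta$ is a unit, then $\Delta_1V(M,P)=E$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:pres}, \ref{lem:comm} and \ref{lem:braid}, we obtain an action
once \eqref{eq:rot} is verified.

\medskip\noindent\textbf{Claim:} $\rho X_k=X_{k+1}\rho$ for $k\leq n-2$.

\medskip\noindent On $u_{ij}$ with $i<j<n$, this follows from
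$\pi T_r=T_{r+1}\pi$ and Lemma \ref{lem:P}(ii). On $u_{in}$ with $i\neq k$ it is
immediate. On $u_{kn}$ it amounts to $\pi F_{kn}=F_{k+1,1}YX$. The two sides are
$-\delta ZP\gamma_kX$ and $-\delta PY\gamma_kX$, which agree by (c).

\medskip\noindent\textbf{Claim:} $\rho^2X_{n-1}=X_1\rho^2$.

\medskip\noindent For distinct $i,j\leq n-2$ we have
\begin{align*}
\rho^2u_{ij}&=(\pi^2u)_{i+2,j+2}, & \rho^2u_{n-1,n}&=(Cu)_{12},\\
\rho^2u_{i,n-1}&=(\pi YXu)_{1,i+2}, & \rho^2u_{in}&=(\pi YXu)_{2,i+2}.
\end{align*}
The claim holds on $u_{ij}$ because $\pi^2T_{m-1}=T_1\pi^2$, on $u_{n-1,n}$ because
$C$ commutes with $X$, and on $u_{in}$ by \eqref{eq:C}. On $u_{i,n-1}$ it amounts to
\begin{equation}\label{eq:CZ}
CF_{n-1,i}=F_{1,i+2}\,\pi YX .
\end{equation}
The left side is $-\delta\gamma_i^{-1}CP\gamma_m$. Since $XYX=Y^{-1}C$ and
$PY^{-1}=Z^{-1}P$, the right side is $-\delta\gamma_i^{-1}Z^{-1}PCZ\gamma_m$. These
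agree because $P$ commutes with $CZ$.

\medskip
The elements $X$ and $T_r$ act on $M_{12}$ as they do on $M$. So does $Y$, by
\eqref{eq:R2} with $i=1$, and so does $Z$, by \eqref{eq:rhopi} and \eqref{eq:R1}.
By \eqref{eq:C} we have $d_{ij}u_{12}=u_{ij}$. Finally $\Delta_1$ kills $M_{ij}$ for
$i,j\geq3$, and maps $M_{12}$, $M_{2h}$ and $M_{1h}=X_1M_{2h}$ into $E$. It maps
$M_{23}$ onto $\delta E$.
\end{proof}

We next show that a polynomial relation on $Y$ passes to the extension.

\begin{thm}\label{thm:poly}
Let $P$ be an admissible projection with $\ker P=(Y-Z)M$. If $f$ is a polynomial
with $f(Y)=f(Z)=0$ on $M$, then $f(Y)=0$ on $V(M,P)$.
\end{thm}

\begin{proof}
Since $Y$ commutes with $d_{1j}$, we have $Yu_{1j}=(Yu)_{1j}$. So $f(Y)$ kills each
$M_{1j}$. Now let $i<j<n$ and $v\in M$, and put $u=\gamma_m^{-1}v$. Apply
$X_{n-1},\ldots,X_1$ in turn to $u_{ij}$. Formula \eqref{eq:D} is needed only at
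$X_j$ and at $X_i$, and we obtain
\begin{multline*}
X_1\cdots X_{n-1}u_{ij}=v_{i+1,j+1}+\delta\bigl(\gamma_i^{-1}(1-P)v\bigr)_{1,j+1}\\
+\delta\bigl(\gamma_{j-1}^{-1}(1-P)Xv\bigr)_{1,i+1}.
\end{multline*}
By \eqref{eq:R1}, $Y$ sends the left side to $(Zv)_{i+1,j+1}$. Therefore
\[
Yv_{i+1,j+1}=(Zv)_{i+1,j+1}-\alpha\bigl((1-P)v\bigr)-\beta\bigl((1-P)Xv\bigr),
\]
where the maps $\alpha(w)=\delta(\gamma_i^{-1}Yw)_{1,j+1}$ and
$\beta(w)=\delta(\gamma_{j-1}^{-1}Yw)_{1,i+1}$ commute with $Y$.

The image and kernel of $P$ are $Z$-stable, so $P$ commutes with $Z$. Write
$(1-P)v=(Y-Z)x$ and $(1-P)Xv=(Y-Z)x'$. Induction on $l\geq0$ gives
\[
Y^lv_{i+1,j+1}=(Z^lv)_{i+1,j+1}-\alpha\bigl((Y^l-Z^l)x\bigr)
-\beta\bigl((Y^l-Z^l)x'\bigr).
\]
Hence $f(Y)v_{i+1,j+1}=0$.
\end{proof}

\section{Necessity of admissibility}

Henceforth assume that $\delta$ is a unit of $R$. In the situation of Lemma
\ref{lem:forced}, the following identities hold:
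\begin{align}
\Delta_ku_{k+1,h}&=X_h\Delta_ku_{k+1,h+1},\label{eq:S1}\\
X_{k+1}X_k\Delta_{k+1}u_{k+2,h}&=\Delta_k(T_su)_{k+1,h},\label{eq:S2}\\
\rho\Delta_1u_{2n}&=\Delta_2(YXu)_{13}.\label{eq:S3}
\end{align}
Here the indices in \eqref{eq:S1} and \eqref{eq:S2} are as in \eqref{eq:F1} and
\eqref{eq:F2} respectively. The three identities follow from that lemma and the
relations
\[
X_h\Delta_k=\Delta_kX_h,\qquad X_{k+1}X_k\Delta_{k+1}=\Delta_kX_{k+1}X_k,\qquad
\rho\Delta_1=\Delta_2\rho.
\]

\begin{lemma}\label{lem:univ}
Let $P$ be admissible. A $\Pi$-homomorphism $u\mapsto\bar u$ from $M$ to a
$G_n$-module $L$ extends to a $G_n$-homomorphism $V(M,P)\to L$ if and only if
\begin{equation}\label{eq:star}
\Delta_2X_2^{-1}\bar u=-\delta X_1^{-1}X_2^{-1}\,\overline{Pu}
\qquad\text{for all }u\in M.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forced}, the map extends exactly when \eqref{eq:D'} holds in $L$
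for all $(k,h)$. Equation \eqref{eq:star} is the case $(2,1)$. It implies the case
$(1,n)$, by \eqref{eq:S3} and the identity $\pi F_{1n}=F_{21}YX$. By \eqref{eq:S1}
and \eqref{eq:F1}, the cases $(k,h)$ and $(k,h+1)$ are equivalent. By
\eqref{eq:S2} and \eqref{eq:F2}, so are the cases $(k,h)$ and $(k+1,h)$. These
moves connect every pair with $h<k$ to $(2,1)$, and every pair with $h>k+1$ to
$(1,n)$.
\end{proof}

\begin{thm}\label{thm:class}
Let $M$ be any $\Pi$-module. Then $P\mapsto V(M,P)$ is a bijection from the
admissible projections of $M$ to the equivalence classes of extensions of $M$.
\end{thm}

\begin{proof}
Equation \eqref{eq:star} recovers $P$ from $V(M,P)$, so the map is injective.

Let $V$ be an extension, and write $u_{ij}=d_{ij}u$ and $M_{ij}=d_{ij}M$. Since
$X_kd_{k,k+1}=d_{k,k+1}X_1$, we have $\Delta_kV\subseteq M_{k,k+1}$. For $k\geq3$
this gives $\Delta_kM\subseteq M\cap M_{k,k+1}=0$, so the $T_r$ satisfy the Hecke
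relation on $M$. It also allows us to \emph{define} maps $F_{kh}$ by
\eqref{eq:D'}. By \eqref{eq:S1}--\eqref{eq:S3}, they satisfy \eqref{eq:F1},
\eqref{eq:F2} and
\begin{equation}\label{eq:F3}
\pi F_{1n}=F_{21}YX .
\end{equation}
Put $P=-\delta^{-1}F_{21}$ and $E=PM$.

Equations \eqref{eq:th1} and \eqref{eq:th2} are valid in $V$, where $\Theta=0$.
For $k=1$ they give $F_{13}=-\delta PX$ and
\[
(1-P)P=(1-P)XP=(1-P)(X^2-\delta X-1)=0.
\]
By \eqref{eq:F1} and \eqref{eq:F2}, all the $F_{kh}$ are therefore given by
\eqref{eq:F}. So $V$ is equivalent to $V(M,P)$, provided $P$ is admissible.

To complete (a), we use \eqref{eq:ba}, which is also valid in $V$, with $k=1$ and
$h\geq4$. The components of $abau_1$ and $babu_1$ in $M_{23}$ are $Fu$ and
$(FT-\delta PF)Tu$. Equating them gives $(1-P)F_{1h}=0$. Thus
$\gamma_r^{-1}E\subseteq E$ for all $r$. Since $T_r=T_r^{-1}+\delta$, induction on
$r$ shows that $T_rE=E$.

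Condition (c) is \eqref{eq:F3}. For $r\geq2$, the generator $X_{r+2}$ commutes with
$\Delta_2$ and acts as $T_r$ on $M_{13}$ and $M_{23}$. So $P$ commutes with $T_r$.
If $m\geq2$, applying $\rho\Delta_2=\Delta_3\rho$ to $u_{13}$ gives
$\pi P=T_1^{-1}PT_1\pi$. So $P$ commutes with $T_1\pi$, and hence with $T_1ZT_1$.
Finally, applying $\rho^2\Delta_{n-1}=\Delta_1\rho^2$ to $u_{1n}$ gives
\eqref{eq:CZ} with $i=1$. Given (c), this says that $P$ commutes with $CZ$.
\end{proof}

\begin{cor}
Let $U$ be a $G_2$-module and let $z$ be a unit of $R$. For each $n\geq3$, regard
$U$ as a $\Pi$-module with $T_r=q$ and $Z=z$. The following are equivalent.
\begin{enumerate}
\item $U$ has an extension to $G_n$ for some $n\geq3$.
\item $U$ has an extension to $G_n$ for every $n\geq3$.
\item $U=E\oplus K$, where $E$ and $K$ are $C$-stable, $XE\subseteq E$,
$(X^2-\delta X-1)U\subseteq E$ and $(Y-z)U\subseteq K$.
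\end{enumerate}
\end{cor}

\begin{proof}
Condition (3) says that the projection onto $E$ along $K$ is admissible.
\end{proof}

\section{BMW algebras with noncommuting parameters}

Fix a unit $\lambda\in R$ and define $A_0$ by
$\lambda-\lambda^{-1}=\delta(1-A_0)$. Put $e_k=1-\delta^{-1}(X_k-X_k^{-1})$, so that
$\Delta_k=-\delta X_ke_k$.

\begin{defn}
For $n\geq2$, let $\W_n$ be the quotient of $RG_n$ by the relations
\[
X_1e_1=\lambda e_1,\qquad Ce_1=e_1,\qquad
e_1X_2^{\pm1}e_1=\lambda^{\mp1}e_1\quad(\text{if }n\geq3).
\]
Let $\Wb_n$ be the quotient of $\W_n$ by $e_1e_3=0$ if $n\geq4$, and let
$\Wb_3=\W_3$.
\end{defn}

Thus $\W_n$ is the affine BMW algebra without the relations $e_1Y^le_1=A_le_1$ for
$l\geq1$. Each pair $(X_k,X_{k\pm1})$ is conjugate to $(X_1,X_2)$, so the usual
identities
\[
e_k^2=A_0e_k,\qquad X_{k\pm1}X_ke_{k\pm1}=e_ke_{k\pm1},\qquad e_ke_{k\pm1}e_k=e_k
\]
hold. We need one more. With $Y_2=X_1YX_1$, the braid relations give
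\[
Y_2Ze_2=\lambda X_1X_2(YX_1Y)X_2X_1e_2=X_1X_2e_1e_2=e_2 .
\]
Since also $e_1YY_2=e_1$, we obtain
\begin{equation}\label{eq:Ze}
Ze_1e_2=e_1Ze_2=e_1Y_2^{-1}e_2=e_1e_2Y .
\end{equation}

We begin on two strands. The recursion defining $X$ below, and the commutator
argument which follows it, are adapted from \cite[Section 3]{WY}.

\begin{lemma}\label{lem:two}
Let $a_1,a_2,\ldots$ be arbitrary endomorphisms of an $R$-module $E$. Then
$U=R[Y^{\pm1}]\otimes E$ is a $G_2$-module on which $C=1$, such that $X=\lambda$ on
$E$, $e_1U\subseteq E$, and $e_1Y^l\varepsilon=a_l\varepsilon$ for $l\geq1$ and
$\varepsilon\in E$. Every endomorphism of $E$ which commutes with the $a_l$
induces a $G_2$-endomorphism of $U$.
\end{lemma}

\begin{proof}
Put $a_0=A_0$ and $U_+=R[Y]\otimes E$. Define $e\colon U_+\to E$ and
$X\colon U_+\to U$ by
\[
eY^l\varepsilon=a_l\varepsilon,\qquad X\varepsilon=\lambda\varepsilon,\qquad
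XY^{l+1}\varepsilon=Y^{-1}(X-\delta+\delta e)Y^l\varepsilon .
\]
For $l\geq1$, induction gives
$XY^l\varepsilon\equiv\lambda^{-1}Y^{-l}\varepsilon$ modulo $\sum_{|i|<l}Y^iE$.
Hence $U=U_+\oplus XYU_+$, and $e$ extends uniquely to a map $U\to E$ such that
$g=eX-\lambda e$ vanishes on $U_+$. Running the recursion downwards then extends
$X$ to $U$ in such a way that $YXY=X-\delta+\delta e$.

Put $N=YXYX-1$. Since $Xe=\lambda e$, we have
\[
NY-YN=\delta Y(Xe-eX)=-\delta Yg .
\]
Now $NE=0$, so $NU_+=0$. For $u\in U_+$ this says that
$X^2u=u+\delta Xu-\delta\lambda eu$. Therefore
\[
eX^2u=(1+\delta\lambda-\delta\lambda A_0)eu=\lambda^2eu=\lambda eXu .
\]
So $g$ vanishes on $XU_+$, and hence on $U$. Thus $N$ commutes with $Y$, and $N=0$.
It follows that $XYXY=YXYX=1$ and $X^{-1}=X-\delta+\delta e$, so $e_1$ acts as $e$.
The last assertion is clear from the construction.
\end{proof}

Let $\Ring=R\langle a_1,a_2,\ldots\rangle$ be the free algebra, and let
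$\widehat H_m=RG_m/(T_r^2-\delta T_r-1)$ be the affine Hecke algebra. If $L$ is a
$\Wb_n$-module, then $e_1L$ is a module for $\Ring\otimes\widehat H_m$, with $a_l$
acting as $e_1Y^l$. Indeed $G_m$ commutes with $G_2$, and $e_{r+2}e_1=0$ in $\Wb_n$
for all $r\geq1$.

Conversely, let $E$ be a module for $\Ring\otimes\widehat H_m$. By Lemma
\ref{lem:two}, $U=R[Y^{\pm1}]\otimes E$ is a $\Pi$-module. Define
\[
P(Y^l\varepsilon)=Z^l\varepsilon\qquad\text{for }l\in\mathbb Z,\ \varepsilon\in E.
\]
This projection is admissible, because $C=1$ and $Z$ commutes with $T_1ZT_1$ and
with $T_r$ for $r\geq2$. Put $V_E=V(U,P)$.

\begin{thm}\label{thm:bmw}
Let $n\geq3$, and let $E$ be a module for $\Ring\otimes\widehat H_m$.
\begin{enumerate}
\item $V_E$ is a $\Wb_n$-module generated by $e_1V_E=E$.
\item For every $\Wb_n$-module $L$, restriction gives
\[
\Hom_{\Wb_n}(V_E,L)\cong\Hom_{\Ring\otimes\widehat H_m}(E,e_1L).
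\]
\item The map $L\mapsto e_1L$ is a bijection from the isomorphism classes of simple
$\Wb_n$-modules with $e_1L\neq0$ to those of simple
$\Ring\otimes\widehat H_m$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:V} we have $e_1V_E=E$, and this generates $V_E$. On $E$ we
have $X_1=\lambda$, $C=1$ and, if $n\geq4$, $e_3=0$. For $w\in E$, equation
\eqref{eq:D'} gives $e_1w_{23}=w$, and so $e_1w_{13}=\lambda w$. Hence
\begin{align*}
e_1X_2^{-1}w&=e_1w_{13}=\lambda w,\\
e_1X_2w&=e_1(w_{13}+\delta w_{12}-\delta w_{23})
=(\lambda+\delta A_0-\delta)w=\lambda^{-1}w .
\end{align*}

(2) Restriction is injective by (1). Given a homomorphism
$\varepsilon\mapsto\bar\varepsilon$ from $E$ to $e_1L$, extend it to $U$ by
$Y^l\varepsilon\mapsto Y^l\bar\varepsilon$. This map commutes with $Y$ and $G_m$. On
$RG_2e_1L$ we have $C=1$, and so $YX_1Y=X_1-\delta+\delta e_1$. Following the steps
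in the proof of Lemma \ref{lem:two}, we see that the map commutes with $e_1$ and $X$
on $U_+$, then with $e_1$ on $U$, and finally with $X$ on $U$.

By \eqref{eq:Ze} and $e_1e_2e_1=e_1$, we have
$X_2X_1e_2\bar u=e_1e_2\bar u=\overline{Pu}$ for all $u\in U$. As
$\Delta_2X_2^{-1}=-\delta e_2$, this is \eqref{eq:star}. So Lemma \ref{lem:univ}
applies.

(3) Let $L$ be simple with $e_1L\neq0$. A nonzero submodule $E'$ of $e_1L$ gives, by
(2), a surjection $V_{E'}\to L$. Then $e_1L=E'$ by (1). So $e_1L$ is simple, and $L$
is a quotient of $V_{e_1L}$.

Conversely let $E$ be simple. A proper submodule of $V_E$ meets $E$ trivially, so it
is killed by $e_1$. The sum of all proper submodules is therefore killed by $e_1$,
and so is proper. Thus $V_E$ has a unique simple quotient $L$, and $e_1L\cong E$.
\end{proof}

\begin{cor}
For every $n\geq3$, the elements
\[
e_1Y^{l_1}e_1Y^{l_2}\cdots Y^{l_t}e_1\qquad(t\geq0,\ l_1,\ldots,l_t\geq1)
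\]
are linearly independent in $\W_n$.
\end{cor}

\begin{proof}
Take $E=\Ring$, with $T_r=q$ and $Z=1$, and choose $v\in V_E$ with $e_1v=1$. The
given element sends $v$ to $a_{l_1}\cdots a_{l_t}$.
\end{proof}

On two strands, the effect of a polynomial relation can be read off from a theorem
of Etingof and Rains \cite{ER}. Consider a $\CC$-algebra on three generators with
product $1$, subject to polynomial relations of degrees $k_1,k_2,k_3\geq2$ with
nonzero constant terms. They show that it has a spanning set indexed by the
triangle group $\langle x,y\mid x^{k_1},y^{k_2},(xy)^{k_3}\rangle$, and that this set
is a basis when the group is infinite.

\begin{prop}
Let $R=\CC$, and let $f$ have degree $k\geq2$ and nonzero constant term. Then
$\W_2/(f(Y))$ is finite dimensional if and only if $k\leq5$.
\end{prop}

\begin{proof}
The ideal generated by the central element $C-1$ is a cyclic module killed by $e_1$.
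So it is a cyclic module for a cyclotomic Hecke algebra, and is finite dimensional.
The quotient by this ideal is defined by
\[
(YX)^2=1,\qquad (X-\lambda)(X^2-\delta X-1)=0,\qquad f(Y)=0 .
\]
The $(2,3,k)$ triangle group is finite exactly when $k\leq5$.
\end{proof}

\section{Cyclotomic families}

We first indicate how scalar admissibility fits in. Suppose the parameters of the
cyclotomic BMW algebra with relation $f(Y)=0$ are admissible in the sense of
\cite{WY}. Let $U$ be the module constructed in \cite[Section 3]{WY}. It is free of
rank one over $R[Y]/(f)$ on a vector $v_0$, and satisfies $C=1$, $Xv_0=\lambda v_0$
and $e_1U\subseteq Rv_0$. Let $N$ be an $\widehat H_m$-module with $f(Z)=0$. Then
\[
P(Y^lv_0\otimes\nu)=v_0\otimes Z^l\nu
\]
is an admissible projection of $U\otimes N$ with kernel $(Y-Z)(U\otimes N)$. So
Theorems \ref{thm:V} and \ref{thm:poly} give a $G_n$-module with $f(Y)=0$.

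We now construct families in which $X$ may have arbitrarily many eigenvalues. Let $F$
be an $R$-module with automorphisms $D$ and $H$ such that $H^2=\delta H+1$. No
relation between $D$ and $H$ is assumed. For a unit $c$, define operators on
$U=F\oplus F$ by
\begin{gather*}
Y=\begin{pmatrix}0&-D\\1&1+D\end{pmatrix},\qquad
P=\begin{pmatrix}1&1\\0&0\end{pmatrix},\\
X=\begin{pmatrix}-c(DH)^{-1}&-(1+D)H\\0&H\end{pmatrix}.
\end{gather*}
Let each $T_r$ act as $q$, and let $Z$ act as $1$.

\begin{lemma}\label{lem:DH}
These operators make $U$ a $\Pi$-module with admissible projection $P$. If $g$ is a
polynomial with $g(D)=0$, then $(Y-1)g(Y)=0$ on $V(U,P)$.
\end{lemma}

\begin{proof}
We have
\[
YX=\begin{pmatrix}0&-DH\\-c(DH)^{-1}&0\end{pmatrix},
\]
so $YXYX=c=XYXY$. The image $E=F\oplus0$ of $P$ is $X$-stable, $X$ acts as $H$ on
$U/E$, and $PY=P$. So $P$ is admissible. Both $\ker P$ and $(Y-1)U$ equal
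$\{(-y,y)\mid y\in F\}$, and $Y$ acts on this submodule as $D$. Now apply Theorem
\ref{thm:poly}.
\end{proof}

Let $G_n(p)$ be the quotient of $G_n$ by the relation $Y^p=1$. By the presentations
of Brou\'e, Malle and Rouquier \cite{BMR}, the complex braid group $B(p,p,n)$ is a
normal subgroup of index $p$ in $G_n(p)$. Take $R=\CC$ and $q^4\neq1$, and put
\[
\Lambda_p=\CC\langle D,H\rangle/(1+D+\cdots+D^{p-1},\ H^2-\delta H-1).
\]
By Lemma \ref{lem:DH}, a $\Lambda_p$-module $F$ of dimension $d$ and a number
$c\neq0$ give a $G_n(p)$-module $V(F,c)=V(U,P)$ of dimension $dn(n-1)$.

\begin{thm}\label{thm:fam}
Let $n\geq3$ and $p\geq2$.
\begin{enumerate}
\item Let $F$ be a finite dimensional simple $\Lambda_p$-module. For $c$ outside a
finite set depending on $F$, the module $V(F,c)$ has exactly one composition factor
$L(F,c)$ on which $\Delta_1\neq0$. Among such pairs $(F,c)$, the module $L(F,c)$
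determines $c$ and the isomorphism class of $F$.
\item If $p\geq4$ and $2(p-1)$ divides $d$, then the simple $\Lambda_p$-modules of
dimension $d$ include a family of isomorphism classes of dimension
\[
\frac{p-3}{2(p-1)}\,d^2+1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) We first show that $U$ is a simple $G_2$-module for all but finitely many $c$.
Regard $c$ as an indeterminate, and let $\mathscr A$ be the $\CC(c)$-algebra
generated by the matrices $X$ and $Y$. Let $\mathscr A_0$ be the algebra of values at
$c=0$ of those elements of $\mathscr A$ which are regular there. Then
$\dim_\CC\mathscr A_0=\dim_{\CC(c)}\mathscr A$.

The two diagonal blocks of $X$ have no common eigenvalue at $c=0$. So the spectral
projection $J$ of $X$ onto $E$ lies in $\mathscr A$ and is regular at $0$. Its value
there is $J_0(x,y)=(x+(1+D)y,0)$. The element $c^{-1}XJ$ is also regular, and acts on
$E$ as $-(DH)^{-1}$, while $J_0YJ_0$ acts on $E$ as $1+D$. As $F$ is simple,
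Burnside's theorem gives $J_0\mathscr A_0J_0=\End(E)$. Moreover $U=E\oplus YE$, and
$J_0$ has no common kernel with $J_0Y^{-1}\colon(x,y)\mapsto(y,0)$. Hence
$\mathscr A_0=\End(U)$, and $\mathscr A$ is a full matrix algebra. Finitely many words
in $X$ and $Y$ span it, and they span $\End(U)$ for all but finitely many values of
$c$.

Exclude also the finitely many $c$ for which $-c(DH)^{-1}$ has the eigenvalue $q$ or
$-q^{-1}$. Then $\Delta_1U=E\neq0$, whereas $\Delta_1$ vanishes on $V(F,c)/U$. So $U$
is the only $G_2$-composition factor of $V(F,c)$ on which $\Delta_1\neq0$. Let $L(F,c)$
be the $G_n$-composition factor in which it occurs. On any other factor, $\Delta_1$ is
nilpotent. It is therefore zero, because $\Delta_1$ is invertible on
$\Delta_1V(F,c)=E$.

Thus $L(F,c)$ determines $U$. From $U$ we recover $c$ as the scalar $C$, and $E$ as
$\Delta_1U$. We recover $D$ from the matrix of $Y$ relative to $U=E\oplus YE$, and then
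$H$ from the action of $X$ on $E$.

(2) Let $D$ range over the conjugacy class in which each nontrivial $p$th root of
unity has multiplicity $d/(p-1)$. Let $H$ range over the class in which $q$ and
$-q^{-1}$ have multiplicity $d/2$.

Consider a semisimple class with $t$ eigenvalues of equal multiplicity. It has
dimension $d^2(1-1/t)$. For each of its members, the invariant subspaces of dimension
$r$ form a variety of dimension at most
\[
\max_{r_1+\cdots+r_t=r}\ \sum_ir_i(d/t-r_i)\leq r(d-r)/t .
\]
So the members preserving a given subspace of dimension $r$ have codimension at least
$r(d-r)(1-1/t)$ in the class. Hence the pairs $(D,H)$ with a common invariant subspace
of dimension $r$ have codimension at least
\[
r(d-r)\Bigl(\frac12-\frac1{p-1}\Bigr),
\]
which is positive for $0<r<d$. A general pair is therefore irreducible. Subtracting
$d^2-1$ from the sum of the dimensions of the two classes gives the stated number.
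\end{proof}

\begin{cor}
For $n\geq3$, $p\geq4$ and $d$ divisible by $2(p-1)$, the irreducible constituents of
the modules $L(F,c)$, restricted to $B(p,p,n)$, have dimension at most $dn(n-1)$ and
depend on at least $(p-3)d^2/(2p-2)$ parameters.
\end{cor}

\begin{proof}
By Frobenius reciprocity, a simple $B(p,p,n)$-module occurs in the restrictions of
only finitely many simple $G_n(p)$-modules.
\end{proof}

\noindent\textbf{Remark:} At $q=1$ the terms involving $P$ disappear. The modules
$V(F,c)$ are then induced from the stabiliser of a pair of strands, acting through the
map which forgets the other strands, and any $G_2$-module can be induced in this way.
Theorem \ref{thm:class} determines which $G_2$-modules have such extensions when
$\delta$ is invertible.

\end{document}
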